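\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sw}{\mathcal{S}_{weak}}
\newcommand{\eps}{\epsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{\underline{#1}}\par\nopagebreak}

\title[A short proof of $L^2$-stability without genuine nonlinearity]
{A Short Proof of Relative Entropy Contraction for Extremal Shocks without Genuine Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng proved a weighted relative entropy contraction, up to a shift, for extremal shocks in concave-convex and convex-concave characteristic fields. We give a short, self-contained proof. The shift is built before the weight is chosen, and the entropy fluxes on its two sides are estimated separately against the same quadratic quantity. The argument also covers the critical shock left open by Cheng. For nonlinear elastodynamics it removes the restriction to moderate strength, as he conjectured.
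\end{abstract}

\maketitle
\tableofcontents

\section{Introduction \& main results}

This paper concerns the stability of shocks for the system
\begin{equation}\label{hs}
u_t+(f(u))_x=0,\qquad (t,x)\in\R^+\times\R .
\end{equation}
The flux $f$ is $C^2$ on a convex set $\Omega\subset\R^n$, and $f'$ has real eigenvalues $\lambda_1<\dots<\lambda_n$. (A function is $C^k$ on a set if it extends to a $C^k$ function near that set.) Solutions take values in a fixed compact set $\V\subset\Omega$. One may take $\Omega=\V$, as in \cite{Cheng}; a larger $\Omega$ allows the shock curves to leave $\V$.

We are given an entropy pair $\eta,q\in C^2(\Omega)$, with $q'=\eta'f'$ and $\eta''$ positive definite. A weak solution with initial value $u_0$ is \emph{entropic} if
\begin{equation}\label{entropic}
\int_0^\infty\!\!\int_\R\bigl(\psi_t\,\eta(u)+\psi_x\,q(u)\bigr)\diff x\diff t
+\int_\R\psi(0,x)\,\eta(u_0)\diff x\ge0
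\end{equation}
for all non-negative $\psi\in C_c^\infty([0,\infty)\times\R)$. The relative entropy and its flux are
\begin{align*}
\eta(u|b)&:=\eta(u)-\eta(b)-\eta'(b)(u-b),\\
q(u;b)&:=q(u)-q(b)-\eta'(b)(f(u)-f(b)).
\end{align*}
Both vanish at $u=b$ together with their gradients in $u$. On compact subsets of $\Omega$, Taylor's formula therefore gives
\begin{equation}\label{quadratic}
C^{-1}|u-b|^2\le\eta(u|b)\le C|u-b|^2,\qquad |q(u;b)|\le C|u-b|^2 .
\end{equation}

\begin{definition}\label{trace}
A function $u\in L^\infty(\R^+\times\R;\V)$ has strong traces if each Lipschitz curve $h$ admits bounded functions $u_\pm(t)$ such that, for all $T>0$,
\[
\lim_{\delta\to0}\int_0^T\sup_{0<y<\delta}|u(t,h(t)\pm y)-u_\pm(t)|\diff t=0 .
\]
\end{definition}

A \emph{shock} with speed $\sigma$ is a pair of distinct states $(u_-,u_+)$ in $\V$ with $f(u_+)-f(u_-)=\sigma(u_+-u_-)$. It is a \emph{Lax shock} if, for some $i$,
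\begin{equation}\label{lax}
\lambda_i(u_-)\ge\sigma\ge\lambda_i(u_+).
\end{equation}

\subsection{Concave-convex and convex-concave characteristic fields}
Let $r_i$ be the $i$th right eigenvector of $f'$, and let $m_i:=\lambda_i'\cdot r_i$. In the terminology of \cite{HL,LeFloch}, the $i$th field is concave-convex (convex-concave) when $m_i'\cdot r_i>0$ ($<0$) and $\mathcal M_i:=\{m_i=0\}$ is a hypersurface transverse to $r_i$. Genuine nonlinearity fails on $\mathcal M_i$.

These notions enter the proof only through the shape of the $1$-shock curve $s\mapsto S^1_u(s)$ issued from a state $u\notin\mathcal M_1$. The parameters that give Lax shocks form
\begin{itemize}
\item[(A1)] an interval $[0,s_u]$, for a concave-convex field;
\item[(B1)] a forward branch $[0,\infty)$ and a backward branch $(-\infty,s_u^{-\natural}]$, for a convex-concave field.
\end{itemize}
Section \ref{assumptions} states these assumptions in full, together with their mirror images (A2) and (B2) for $n$-shocks.

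\subsection{Main results}
Let $\Sw$ be the class of entropic weak solutions with values in $\V$ that have strong traces and whose shocks satisfy \eqref{lax}. The last condition is imposed along each Lipschitz curve $h$, at almost every time when $(u_-,u_+)$ is a shock with speed $\dot h$.

\begin{definition}
Let $a>0$. A shock $(u_L,u_R)$ is $a$-contractive if each $u\in\Sw$ admits a Lipschitz function $h$, with $h(0)=0$, such that
\begin{equation}\label{D}
D(t):=\dot h\,\eta(u_-|u_L)-q(u_-;u_L)-a\bigl(\dot h\,\eta(u_+|u_R)-q(u_+;u_R)\bigr)\le0
\end{equation}
for almost every $t$, and
\begin{equation}\label{L2}
\|u(t,\cdot+h(t))-\bar u\|_{L^2(\R)}\le C\|u_0-\bar u\|_{L^2(\R)}
\end{equation}
with $C$ independent of $u$ and $t$. Here $\bar u(x)=u_L$ for $x<0$ and $\bar u(x)=u_R$ for $x>0$.
\end{definition}

We begin with the model example, nonlinear elastodynamics:
\begin{equation}\label{elast}
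w_t-v_x=0,\qquad v_t+p(w)_x=0,\qquad p(w)=-w^3-mw,\quad m>0,
\end{equation}
with $u=(w,v)$ and $\eta=\frac12v^2+\frac14w^4+\frac m2w^2$.

\begin{theorem}\label{thmE}
For \eqref{elast}, every $1$-shock with $w_L\ne0$ and $w_R/w_L>1$ is $a$-contractive for all sufficiently small $a$. Every $2$-shock with $w_R\ne0$ and $w_L/w_R>1$ is $a$-contractive for all sufficiently large $a$.
\end{theorem}

These shocks make up the whole forward branch. Theorem 1.1 of \cite{Cheng} treats those of moderate strength, and the general case is conjectured at the end of that paper. The next two statements are the main theorems of \cite{Cheng}.

\begin{theorem}\label{thmA}
Assume (A1) at $u_L$. Every shock $(u_L,u_R)$ with $u_R=S^1_{u_L}(s_0)$ and $0<s_0\le s_{u_L}$ is $a$-contractive for all sufficiently small $a$. Under (A2) at $u_R$, the same holds for $u_L=S^n_{u_R}(s_0)$, $0<s_0\le s_{u_R}$, and all sufficiently large $a$.
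\end{theorem}

Under (B1) with $i=1$, or (B2) with $i=n$, set
\begin{equation}\label{eps}
\eps(u):=\sup\bigl\{s>0:\ \eta(u|S^i_u(s))<\eta(u|S^i_u(s_u^{-\natural}))\bigr\}\in(0,\infty].
\end{equation}
This is the threshold for ``moderate strength'' chosen in the proof of \cite[Lemma 4.3]{Cheng}.

\begin{theorem}\label{thmB}
Assume (B1) at $u_L$. Every shock $(u_L,u_R)$ with $u_R=S^1_{u_L}(s_0)$ and $0<s_0<\eps(u_L)$ is $a$-contractive for all sufficiently small $a$. Under (B2) at $u_R$, the same holds for $u_L=S^n_{u_R}(s_0)$, $0<s_0<\eps(u_R)$, and all sufficiently large $a$.
\end{theorem}

\begin{remark}
Theorem \ref{thmA} includes the critical shock $s_0=s_{u_L}<\infty$, which is excluded in \cite{Cheng}.
\end{remark}

\begin{remark}\label{quantifiers}
Theorems 1.1 and 1.3 of \cite{Cheng} name $\eps$ and $a$ before the shock. In their proofs, $\eps$ is given by \eqref{eps} and the range of $a$ depends on the shock, exactly as above. The general theorem must be read in this way: by Proposition \ref{nonuniform}, there need not be one pair $(\eps,a)$ that serves all shocks.
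\end{remark}

The relative entropy method goes back to Dafermos \cite{Dafermos} and DiPerna \cite{DiPerna}. Leger \cite{Leger} and Leger \& Vasseur \cite{LV} combined it with a shift to treat shocks. The weight $a$ is due to Vasseur \cite{Vasseur} and Kang \& Vasseur \cite{KV}. Cheng carried the theory over to concave-convex scalar laws \cite{ChengScalar} and then to systems \cite{Cheng}.

The proof in \cite{Cheng} is organized around the set $\Pi_a=\{\eta(\cdot|u_L)\le a\eta(\cdot|u_R)\}$. It uses a bound on the diameter of $\Pi_a$ \cite{Krupa}, a flux estimate outside $\Pi_a$ \cite{GKV}, and a shift whose velocity jumps across $\partial\Pi_a$. Inside $\Pi_a$ it uses quantitative dissipation estimates in two regimes \cite{Vasseur}, a perturbation inequality \cite{KV}, and a further splitting by shock speed. We need none of these. We build one shift, independent of $a$ and with a $C^2$ velocity function, along which
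\begin{equation}\label{two}
\begin{aligned}
q(u_-;u_L)-\dot h\,\eta(u_-|u_L)&\ge c_1|u_--u_L|^2,\\
q(u_+;u_R)-\dot h\,\eta(u_+|u_R)&\le C_1|u_--u_L|^2 .
\end{aligned}
\end{equation}
Then \eqref{D} holds for every $a\le c_1/C_1$. The first inequality comes from Taylor's formula. For the second, we maximize the left side along the shock curve of $u_-$. The maximum is attained within $O(|u_--u_L|)$ of $u_R$, where the expression vanishes to second order. Only the sign of the derivative of the shock speed is used.

Several ingredients are borrowed, and we reprove each one.
\begin{itemize}
\item The closest earlier argument is that of \cite{LV}. The idea of a shift that is slower than $\lambda_1$ and dissipates entropy on its left is theirs, as is the construction in Lemma \ref{shift}. They bound the flux on the right only to first order in $|u_--u_L|$, and obtain an estimate that grows in time.
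\item The auxiliary speed $\sigma_*$ used below comes from \cite{Vasseur}. A quadratic bound on the right flux occurs within the proofs of \cite{KV,Cheng}, as a consequence of the quantitative estimates just listed.
\item Lemma \ref{derivative} is the differential form of a formula of Lax \cite{Lax} and DiPerna \cite{DiPerna}.
\item Maximizing along the shock curve is the ``maximal shock'' device of Golding, Krupa \& Vasseur \cite{GKV}; see also \cite{Faile}. They apply it to the full weighted dissipation of a small shock.
\end{itemize}
Our contribution is to apply this maximization to the right flux alone, for a shock of any size. This gives the quadratic bound at once, and a shift of the type in \cite{LV} then yields the contraction.

Section \ref{gen} lists the assumptions and states two propositions, one for each line of \eqref{two}. Section \ref{thmpf} deduces Theorems \ref{thmA} and \ref{thmB} from them, and Section \ref{proppf} proves them. Section \ref{applications} treats examples, including Theorem \ref{thmE}, and is not used in the earlier sections.

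\section{General framework}\label{gen}

\subsection{Assumptions on the system}\label{assumptions}
We drop the superscript from $S^1_u$. Both (A1) and (B1) require a neighborhood $B$ of $u_L$ in $\V$ and, for $u\in B$, parameter sets $I_u\subset J_u$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item There are $C^1$ maps $(u,s)\mapsto S_u(s)\in\Omega$ and $(u,s)\mapsto\sigma_u(s)\in\R$, defined for $u\in B$ and $s\in J_u$, such that $S_u(0)=u$, $\sigma_u(0)=\lambda_1(u)$, and
\begin{equation}\label{RH}
f(S_u(s))-f(u)=\sigma_u(s)(S_u(s)-u).
\end{equation}
\item For $s\ne0$, the derivative $\partial_s\eta(u|S_u(s))$ is non-zero and has the sign of $s$.
\item Each Lax shock with left state $u\in B$ and speed at most $\lambda_1(u)$ has right state $S_u(s)$ for some $s\in I_u$. Its speed is then $\sigma_u(s)$, by \eqref{RH}.
\end{enumerate}
The two cases differ as follows.
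\begin{itemize}
\item[\textbf{(A1)}] $I_u=J_u=[0,s_u]$, where $u\mapsto s_u$ is $C^1$; or $s_u\equiv\infty$ and $I_u=J_u=[0,\infty)$. Moreover $\sigma_u'<0$ on $[0,s_u)$.
\item[\textbf{(B1)}] $J_u=\R$ and $I_u=(-\infty,s_u^{-\natural}]\cup[0,\infty)$, where $s_u^{-\natural}<0$ is continuous in $u$. We have $\lambda_1(u)\ge\sigma_u(s)\ge\lambda_1(S_u(s))$ exactly when $s\in I_u$. For some $s_u^\natural<0$, we have $\sigma_u'>0$ on $(-\infty,s_u^\natural)$ and $\sigma_u'<0$ on $(s_u^\natural,\infty)$.
\end{itemize}
At any $u_L\notin\mathcal M_1$, these conditions are part of the assumptions with the same names in \cite[Section 2.1]{Cheng}.

\begin{remark}\label{mirror}
As in \cite[Remark 2.1]{Cheng}, (A2) and (B2) at $u_R$ mean that the flux $-f$ satisfies (A1) and (B1) there, and $S^n_u$ is the $1$-shock curve of $-f$. The reflection $x\mapsto-x$ changes $(f,q,h)$ to $(-f,-q,-h)$ and exchanges left and right states. It turns \eqref{D} with weight $a$ into \eqref{D} with weight $1/a$, up to a positive factor. So it suffices to treat $1$-shocks.
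\end{remark}

\subsection{The method of $a$-contraction with shifts}
The flux of relative entropy through a curve of speed $\sigma$ is
\[
F_\sigma(u;b):=q(u;b)-\sigma\,\eta(u|b).
\]
It is non-increasing in $\sigma$, and
\begin{equation}\label{grad}
\partial_uF_\sigma(u;b)=(\eta'(u)-\eta'(b))(f'(u)-\sigma).
\end{equation}
In this notation the dissipation \eqref{D} is
\[
D=aF_{\dot h}(u_+;u_R)-F_{\dot h}(u_-;u_L).
\]
The following propositions control the two terms separately. Neither involves $a$.

\begin{proposition}\label{left}
Let $\sigma_*<\lambda_1(u_L)$. There are $K,c_1>0$ such that the velocity
\[
V(u):=\sigma_*-K\eta(u|u_L)
\]
satisfies $V(u)<\lambda_1(u)$ and $F_{V(u)}(u;u_L)\ge c_1|u-u_L|^2$ for all $u\in\V$.
\end{proposition}

\begin{proposition}\label{right}
Let $(u_L,u_R)$ be a $1$-shock as in Theorem \ref{thmA} or \ref{thmB}. Then $F_{\lambda_1(u_L)}(u_L;u_R)<0$. Moreover, there is $C>0$ such that
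\[
F_{\sigma_u(s)}(S_u(s);u_R)\le C|u-u_L|^2
\]
for all $u\in B$ close enough to $u_L$ and all $s\in I_u$.
\end{proposition}

\section{Proof of Theorems \ref{thmA} \& \ref{thmB}}\label{thmpf}

\step{Step 1: Fixing the velocity}
By Proposition \ref{right}, we can choose $\sigma_*<\lambda_1(u_L)$ with $F_{\sigma_*}(u_L;u_R)<0$. Take $V$ from Proposition \ref{left}. Since $V(u_L)=\sigma_*$, there is $r>0$ such that every $u\in\V$ with $|u-u_L|<r$ lies in $B$, satisfies the estimate of Proposition \ref{right}, and satisfies
\begin{equation}\label{nojump}
F_{V(u)}(u;u_R)\le0 .
\end{equation}

\step{Step 2: Construction of the shift}
\begin{lemma}[after \cite{LV}]\label{shift}
Let $u\in\Sw$. There is a Lipschitz function $h$ with $h(0)=0$ such that, for almost every $t$,
\begin{gather}
\min\{V(u_-),V(u_+)\}\le\dot h\le\max\{V(u_-),V(u_+)\},\label{between}\\
f(u_+)-f(u_-)=\dot h\,(u_+-u_-).\label{jump}
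\end{gather}
\end{lemma}

\begin{proof}
Let $h_k$ solve
\[
\dot h_k(t)=k\int_0^{1/k}V\bigl(u(t,h_k(t)+y)\bigr)\diff y,\qquad h_k(0)=0 .
\]
The right side is measurable in $t$, Lipschitz in $h_k$, and bounded by $\max_\V|V|$. So $h_k$ exists for all time, and a subsequence converges locally uniformly to a Lipschitz function $h$. Let $u_\pm$ be the traces along $h$.

For $t\le T$, the number $\dot h_k(t)$ is an average of $V(u(t,x))$ over points $x$ within $1/k+\max_{[0,T]}|h_k-h|$ of $h(t)$. This distance tends to $0$, and $V$ is Lipschitz on $\V$. By Definition \ref{trace}, $\dot h_k$ therefore satisfies the bounds \eqref{between} up to an error that tends to $0$ in $L^1(0,T)$. Integrating over arbitrary time intervals and letting $k\to\infty$ gives \eqref{between}.

Since $u$ is bounded, mollification shows that compactly supported Lipschitz test functions are admissible. Test \eqref{hs} with $\varphi(t)\max\{0,1-|x-h(t)|/\delta\}$, where $\varphi\in C_c^\infty(0,\infty)$, and let $\delta\to0$. This gives \eqref{jump}.
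\end{proof}

\step{Step 3: Proof of the contraction}
All statements in this step hold for almost every $t$. If $u_-=u_+$, then $\dot h=V(u_-)$. If $u_-\ne u_+$, then $(u_-,u_+)$ is a Lax shock with speed $\dot h$, so $\dot h\ge\lambda_1(u_+)>V(u_+)$. In both cases \eqref{between} gives
\begin{equation}\label{slow}
\dot h\le V(u_-)<\lambda_1(u_-).
\end{equation}
Proposition \ref{left} now gives the first line of \eqref{two}:
\[
F_{\dot h}(u_-;u_L)\ge F_{V(u_-)}(u_-;u_L)\ge c_1|u_--u_L|^2 .
\]

We turn to the second line, $F_{\dot h}(u_+;u_R)\le C_1|u_--u_L|^2$. Its left side is bounded, because $u_+\in\V$ and $|\dot h|\le\max_\V|V|$. So it holds with a large $C_1$ when $|u_--u_L|\ge r$. Suppose that $|u_--u_L|<r$. If $u_+=u_-$, it follows from \eqref{nojump}. Otherwise \eqref{slow} and assumption (c) give $u_+=S_{u_-}(s)$ and $\dot h=\sigma_{u_-}(s)$ with $s\in I_{u_-}$, and Proposition \ref{right} applies. Hence
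\[
D\le(aC_1-c_1)|u_--u_L|^2\le0\qquad\text{for }0<a\le c_1/C_1 .
\]
The constants do not depend on the solution. This proves \eqref{D}.

\step{Step 4: The $L^2$ estimate}
This step is standard. By \eqref{hs}, inequality \eqref{entropic} remains true for the pair $\eta(\cdot|u_L)$, $q(\cdot;u_L)$. By \eqref{quadratic}, there is $N$ with $|q(\cdot;u_L)|\le N\eta(\cdot|u_L)$ on $\V$. Put $\chi(y)=\min\{1,\max\{0,y\}\}$ and use the test function
\[
\varphi(t)\,\chi\Bigl(\frac{h(t)-x}{\delta}\Bigr)\,\chi(R-|x|-Nt),\qquad\varphi\ge0 .
\]
The derivatives of the last factor contribute a non-positive term, which can be dropped. Let $\delta\to0$, then $\varphi\to\mathbf 1_{[0,T]}$, then $R\to\infty$. For almost every $T$ we obtain
\[
\int_{-\infty}^{h(T)}\eta(u(T,x)|u_L)\diff x\le\int_{-\infty}^0\eta(u_0|u_L)\diff x-\int_0^TF_{\dot h}(u_-;u_L)\diff t .
\]
The same argument to the right of $h$ gives
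\[
\int_{h(T)}^{\infty}\eta(u(T,x)|u_R)\diff x\le\int_0^\infty\eta(u_0|u_R)\diff x+\int_0^TF_{\dot h}(u_+;u_R)\diff t .
\]
Add $a$ times the second inequality to the first. The flux terms sum to $\int_0^TD\diff t\le0$, so \eqref{quadratic} gives \eqref{L2} for almost every time. For the representative of $u$ that is weakly continuous in time, \eqref{L2} extends to every time by lower semicontinuity of the norm. \qed

\section{Proof of Propositions \ref{left} \& \ref{right}}\label{proppf}

Differentiating $q'=\eta'f'$ shows that $\eta''f'$ is symmetric. Thus $f'$ is self-adjoint for the inner product defined by $\eta''$, and
\begin{equation}\label{rayleigh}
\xi\cdot\eta''(u)(f'(u)-\sigma)\xi\ge(\lambda_1(u)-\sigma)\,\xi\cdot\eta''(u)\xi
\qquad(\xi\in\R^n,\ \sigma\in\R).
\end{equation}

\begin{proof}[Proof of Proposition \ref{left}]
By \eqref{grad}, the function $F_{\sigma_*}(\cdot;u_L)$ and its gradient vanish at $u_L$. Its Hessian there is $\eta''(u_L)(f'(u_L)-\sigma_*)$, which is positive definite by \eqref{rayleigh}. So for some $c_1>0$, both claims hold on a small ball around $u_L$ when $K=0$, and hence for every $K\ge0$. On the rest of $\V$, $\eta(u|u_L)$ has a positive lower bound. There, as $K\to\infty$, we have uniformly
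\[
V(u)\to-\infty,\qquad F_{V(u)}(u;u_L)=F_{\sigma_*}(u;u_L)+K\eta(u|u_L)^2\to+\infty .
\]
Any large $K$ therefore works.
\end{proof}

For Proposition \ref{right}, fix $u_R=S_{u_L}(s_0)$ with $0<s_0\in I_{u_L}$, and define
\[
G_u(s):=F_{\sigma_u(s)}(S_u(s);u_R),\qquad
\phi_u(s):=\eta(u|S_u(s))-\eta(u|u_R).
\]
By assumption (b), $\phi_u$ is strictly decreasing for $s\le0$ and strictly increasing for $s\ge0$. We omit the subscript when $u$ is fixed.

\begin{lemma}\label{derivative}
For $u\in B$ we have $G_u'=\sigma_u'\,\phi_u$.
\end{lemma}

\begin{proof}
Differentiating \eqref{RH} gives
\begin{equation}\label{dRH}
(f'(S)-\sigma)S'=\sigma'\,(S-u).
\end{equation}
By \eqref{grad} and the definition of the relative entropy,
\[
G'=\sigma'\bigl[(\eta'(S)-\eta'(u_R))(S-u)-\eta(S|u_R)\bigr]
=\sigma'\bigl[\eta(u|S)-\eta(u|u_R)\bigr].\qedhere
\]
\end{proof}

The next lemma is the main estimate. It places no restriction on the size of $s_0$.

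\begin{lemma}\label{forward}
Assume (A1) or (B1). Then $G_{u_L}(0)<0$. There is $C>0$ such that $G_u(s)\le C|u-u_L|^2$ for all $u$ near $u_L$ and all $s\in I_u$ with $s\ge0$.
\end{lemma}

\begin{proof}
On $(0,s_0)$ both $\sigma'_{u_L}$ and $\phi_{u_L}$ are negative. Hence $G_{u_L}(0)<G_{u_L}(s_0)=0$.

We have $\phi_{u_L}(s_0)=0<\phi_{u_L}'(s_0)$. For $u$ near $u_L$, the implicit function theorem gives a zero of $\phi_u$ at
\begin{equation}\label{sstar}
s^*=s_0+O(|u-u_L|).
\end{equation}
For $s\ge0$ we have $\sigma_u'\le0$, while $\phi_u\le0$ before $s^*$ and $\phi_u\ge0$ after it. By Lemma \ref{derivative}, $s^*$ maximizes $G_u$ on $I_u\cap[0,\infty)$. For $s$ in this set, \eqref{quadratic}, \eqref{sstar} and the $C^1$ regularity in (a) give
\[
G_u(s)\le G_u(s^*)\le C|S_u(s^*)-S_{u_L}(s_0)|^2\le C'|u-u_L|^2 .
\]

In the critical case $s_0=s_{u_L}$ of (A1), apply the implicit function theorem to a $C^1$ extension of $(u,s)\mapsto\phi_u(s)$, which is increasing in $s$ near $(u_L,s_0)$. If the zero lies beyond $s_u$, then $\phi_u\le0$ on $[0,s_u]$, and we take $s^*=s_u$ instead. This point maximizes $G_u$. It also satisfies \eqref{sstar}, because $u\mapsto s_u$ is $C^1$.
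\end{proof}

It remains to consider the backward branch in case (B1).

\begin{lemma}\label{backward}
Assume (B1). If $u\in B$ and $\phi_u(s_u^{-\natural})\ge0$, then $G_u(s)\le G_u(0)$ for all $s\le s_u^{-\natural}$.
\end{lemma}

\begin{proof}
We first derive from (B1) two facts familiar from \cite{HL}:
\begin{equation}\label{natural}
s^{-\natural}<s^\natural,\qquad \sigma(s^{-\natural})=\sigma(0).
\end{equation}
The first holds because $\sigma(s^{-\natural})\le\sigma(0)$, whereas $\sigma>\sigma(0)$ on $[s^\natural,0)$. On $(s^{-\natural},s^\natural)$, equation \eqref{dRH} gives
\[
S'\cdot\eta''(S)(f'(S)-\sigma)S'=\sigma'\,S'\cdot\eta''(S)(S-u)=\sigma'\phi'<0 ,
\]
so $\sigma>\lambda_1(S)$ by \eqref{rayleigh}. These parameters lie outside $I_u$, so they must have $\sigma>\lambda_1(u)=\sigma(0)$. The second fact follows by continuity.

For $s\le s^{-\natural}$, Lemma \ref{derivative} and \eqref{natural} now give
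\[
G(0)-G(s)=\int_s^{s^{-\natural}}\sigma'(t)\,\phi(t)\diff t
+\int_{s^{-\natural}}^0\sigma'(t)\bigl(\phi(t)-\phi(s^\natural)\bigr)\diff t .
\]
In the first integral both factors are non-negative. In the second, both are positive before $s^\natural$ and negative after it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{right}]
Since $G_{u_L}(0)=F_{\lambda_1(u_L)}(u_L;u_R)$, Lemma \ref{forward} covers everything except $s\le s_u^{-\natural}$ in case (B1). In that case $s_0<\eps(u_L)$ gives $\phi_{u_L}(s_{u_L}^{-\natural})>0$. By continuity, Lemma \ref{backward} applies to all $u$ near $u_L$, and $G_u(s)\le G_u(0)\le C|u-u_L|^2$.
\end{proof}

\section{Applications}\label{applications}

\subsection{Scalar conservation laws}
Take $f(u)=-u^3$, $\eta(u)=u^2/2$, $\Omega=\R$ and $\V=[-1,1]$. Assumption (B1) holds at every positive state, with
\[
S_u(s)=u+s,\quad \sigma_u(s)=-(3u^2+3us+s^2),\quad s_u^\natural=-\tfrac32u,\quad s_u^{-\natural}=-3u .
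\]
Theorem \ref{thmB} applies with $\eps(u_L)=3u_L$. The same example justifies Remark \ref{quantifiers}. The two obstructions used below are those in the necessary conditions of \cite{KV}.

\begin{proposition}\label{nonuniform}
For every $a\in(0,1)$ and $\eps>0$, some shock with $0<u_L<u_R<\eps$ is not $a$-contractive.
\end{proposition}

\begin{proof}
The scaling $u\mapsto ru(r^2t,x)$ preserves the equation and the sign of $D$. So it suffices to take $u_R=1$ and $u_L>0$ small, and to find a bounded solution, of any size, for which no shift satisfies \eqref{D}. Put $\theta(u)=\eta(u|u_L)-a\eta(u|1)$. Direct calculation gives
\[
F_\sigma(u;b)=-\tfrac14(u-b)^2(3u^2+2ub+b^2+2\sigma).
\]

If $a\ge\frac14$, take the constant solution $z=(u_L-\sqrt a)/(1-\sqrt a)$. Then $\theta(z)=0$, and for every shift
\[
D=-\tfrac14(z-u_L)^2(1-u_L)(2z+1+u_L).
\]
This is positive for small $u_L$.

If $a<\frac14$, take as solution the entropic Lax shock $(-\gamma,-1)$ with speed $\sigma=-(1+\gamma+\gamma^2)$, where $\gamma>0$ is small. Let $D_0=aF_\sigma(-1;1)-F_\sigma(-\gamma;u_L)$. At $u_L=0$ we have $D_0=2a\gamma+O(\gamma^2)>0$ and $\theta(-\gamma)<0<\theta(-1)$. Fix $\gamma$; these strict inequalities persist for small $u_L>0$. Given a shift, put $y=h-\sigma t$. The entropy inequality gives $F_\sigma(-1;b)\le F_\sigma(-\gamma;b)$ for all $b$, so
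\[
D\ge D_0+\dot y\,\theta(-\gamma)\ \text{ where }y<0,\qquad
D\ge D_0+\dot y\,\theta(-1)\ \text{ where }y>0 .
\]
Thus \eqref{D} forces $y\dot y\le0$ almost everywhere. Since $y(0)=0$, we get $y\equiv0$. But then $D=D_0>0$.
\end{proof}

\subsection{Nonlinear elastodynamics}
For \eqref{elast}, each shock on the backward branch can be compared with the forward shock of the same speed. This comparison replaces Lemma \ref{backward}, which was the only reason to require $s_0<\eps(u_L)$.

\begin{proof}[Proof of Theorem \ref{thmE}]
Let $\Omega=\R^2$ and $\tau(w)=w^3+mw$, so that $q=-v\tau(w)$ and $\lambda_1=-\sqrt{\tau'(w)}$. The system is invariant under $u\mapsto-u$ and under $(x,v)\mapsto(-x,-v)$. By Remark \ref{mirror}, it suffices to treat $1$-shocks with $0<w_L<w_R$.

We first check (B1). For $u=(w,v)$ with $w>0$, the Rankine--Hugoniot relations show that the shocks from $u$ with negative speed are given by
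\[
S_u(s)=(w+s,\ v-s\sigma_u(s)),\qquad \sigma_u(s)=-\sqrt{m+3w^2+3ws+s^2}.
\]
This proves (a). Property (b) follows from
\[
\partial_s\eta(u|S_u(s))=\tfrac s2\bigl(\sigma_u(s)^2+3\tau'(w+s)\bigr).
\]
The two Lax inequalities read $s(s+3w)\ge0$ and $s(2s+3w)\ge0$, and the first implies the second. Also, $\sigma_u'$ has the sign of $-(2s+3w)$. So (c) and the rest of (B1) hold with $s_u^{-\natural}=-3w$ and $s_u^\natural=-\frac32w$.

Write $[\,\cdot\,]$ for the jump from $u$ to $S_u(s)$, and let $\sigma=\sigma_u(s)$. Using $[v]=-\sigma s$ and $[\tau]=-\sigma[v]$, we find
\begin{align*}
G_u(s)-F_\sigma(u;u_R)&=[q]-\sigma[\eta]\\
&=\sigma\Bigl(\frac s2\bigl(\tau(w)+\tau(w+s)\bigr)-\int_w^{w+s}\tau(y)\diff y\Bigr)
=\frac\sigma4\,s^3(2w+s).
\end{align*}
Given $s\le-3w$, put $\hat s=-3w-s\ge0$. Then $\sigma_u(\hat s)=\sigma_u(s)<0$, and
\[
s^3(2w+s)=(3w+\hat s)^3(w+\hat s)\ge\hat s^3(2w+\hat s).
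\]
Hence $G_u(s)\le G_u(\hat s)$. Together with Lemma \ref{forward}, this gives the conclusion of Proposition \ref{right} for every $s_0>0$. Section \ref{thmpf} then applies unchanged.
\end{proof}

\end{document}
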